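\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathsf E}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{\bf Limits of dense and sparse graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy characterized the limits of subgraph densities in
dense graphs, both by a limit object and by reflection positivity. We
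extend their theorem to the normalized densities $t(F,G_n)/p_n^{e(F)}$,
where $p_n$ may tend to $0$, under a growth condition on the limit that
is automatic in the dense case. The limit object in the sparse case is
a sequence of bounded functions, one for each clique size, and every
such sequence occurs. The limits are again exactly the normalized,
multiplicative parameters with a reflection positivity property.

This gives the correct form of a conjecture of Bollob\'as and Riordan
that was refuted by Sah, Sawhney, Tidor and Zhao. In particular, the
conjectured formula is exact for triangle-free graphs and is an upper
bound for all graphs. We also prove the conjecture of the latter
authors that no finite family of graphs is sparse forcing.
\end{abstract}

\section{Introduction}

For simple graphs $F$ and $G$, let $t(F,G)$ be the fraction of maps
$V(F)\to V(G)$ that are homomorphisms. If $G$ has edge density of order
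$p$, it is natural to measure this against a random graph, and put
\[
t_p(F,G)=\frac{t(F,G)}{p^{e(F)}},
\]
where $e(F)$ is the number of edges of $F$. Suppose that $p_n\to p$, and
that $t_{p_n}(F,G_n)$ has a finite limit $f(F)$ for every $F$. We write
$\TT_p$ for the set of graph parameters $f$ obtained in this way, and
ask for a description of this set.

For $p=1$, and by scaling for every $p>0$, the answer is the main
theorem of Lov\'asz and Szegedy \cite{LS}. The members of $\TT_p$ are
the parameters
\begin{equation}\label{KERNEL}
t(F,U)=\int_{[0,1]^{V(F)}}\prod_{uv\in E(F)}U(x_u,x_v)\,dx,
\end{equation}
where $U:[0,1]^2\to[0,1/p]$ is symmetric and measurable. They can also
be recognized by the positive semidefiniteness of certain matrices.

The theorem gives no information when $p=0$. Bollob\'as and Riordan
\cite[Conjecture 3.3]{BR} conjectured that if $p_n=|V(G_n)|^{-o(1)}$ and
$f(F)\le c^{e(F)}$ for a constant $c$, then $f$ still has the form
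(\ref{KERNEL}) with a bounded $U$. Sah, Sawhney, Tidor and Zhao
\cite{SSTZ} disproved this: they showed that $\exp(-k_3(F))$ is such a
limit, where $k_r(F)$ denotes the number of $r$-cliques of $F$. This
left open what the limit object should be.

We show that the limit object is a sequence $W=(W_2,W_3,\dots)$ of
bounded nonnegative functions, and that
\begin{equation}\label{INFORMAL}
f(F)=\int\prod_{\text{edges }uv}W_2(x_u,x_v)
\prod_{\text{triangles }uvw}W_3(x_u,x_v,x_w,x_{uv},x_{uw},x_{vw})
\cdots\,dx,
\end{equation}
with one factor for each clique of $F$. Every such $W$ is the limit of
a sparse graph sequence. The parameters (\ref{INFORMAL}) obviously
satisfy a bound $f(F)\le\prod_rC_r^{k_r(F)}$, and this bound is our only
assumption. It is weaker than the hypothesis of Bollob\'as and Riordan,
and without it the representation fails even if unbounded functions
are allowed.

The algebraic half of the dense theorem extends as well. We define
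connection matrices that depend continuously on $p\in[0,1]$, and their
positive semidefiniteness characterizes the limits for every $p$, the
endpoint $p=0$ included. At this endpoint, the matrices only compare
graphs that are glued along a common induced subgraph. So they give no
direct access to the inclusion--exclusion over edges on which the dense
proof rests, and most of our work goes into replacing that step.

\medskip

The closest earlier results are the following. Bollob\'as and Riordan
\cite[Theorem 3.20]{BR} treated triangle-free $F$ in the quasirandom
case $f(K_2)=f(C_4)=1$. Conlon, Fox and Zhao \cite{CFZ} proved counting
lemmas for subgraphs of sufficiently pseudorandom host graphs; no host
is assumed here. The $L^p$ theory of Borgs, Chayes, Cohn and Zhao
\cite{BCCZ} provides limits of sparse graphs in the cut distance, which
does not determine their subgraph densities. Kunszenti-Kov\'acs,
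Lov\'asz and Szegedy \cite{KLS} start from a possibly singular measure
on $[0,1]^2$ and construct homomorphism measures for triangle-free
graphs; the systems of measures in Section \ref{HARD} are modeled on
their Markovian families.

Functions with the same variables as $W_r$ are the limits of dense
$r$-uniform hypergraphs found by Elek and Szegedy \cite{ES}. Sequences
of functions of the node variables alone were used by Roddenberry and
Segarra \cite{RS} for dense simplicial complexes. What is new here is
that objects of this kind describe sparse \emph{graphs}.

\section{Definitions and main results}

\subsection{Graph parameters and their growth}

Graphs are finite and simple unless we say otherwise, and the graph
$K_0$ with no nodes is allowed. A graph parameter $f$ is
\emph{normalized} if $f(K_1)=1$, and \emph{multiplicative} if its value
on a disjoint union is the product of its values on the parts. In the
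definition of $\TT_p$ we take $0\le p\le1$ and $0<p_n\le1$.

A \emph{complex} is a family of finite sets closed under taking subsets.
The \emph{clique complex} $\Cl(F)$ consists of all sets of pairwise
adjacent nodes of $F$. For a sequence $C=(C_2,C_3,\dots)$ of positive
numbers, put
\[
C^F=\prod_{r\ge2}C_r^{k_r(F)}.
\]
We call $f$ \emph{$C$-bounded} if $|f(F)|\le C^F$ for all $F$, and
\emph{tame} if this holds for some $C$. The condition of Bollob\'as and
Riordan is the case $C=(c,1,1,\dots)$. For $p>0$, every member of
$\TT_p$ satisfies it with $c=1/p$.

\subsection{Reflection positivity}

In a \emph{$k$-labeled graph}, $k$ distinct nodes carry the labels
$1,\dots,k$. The product $F_1F_2$ of two such graphs is formed by gluing
equally labeled nodes and merging parallel edges. Let $\delta(F_1,F_2)$
be the number of pairs of labels that are adjacent in exactly one of
$F_1$ and $F_2$. We say that $f$ is \emph{$p$-reflection positive} if
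for every $k\ge0$ the matrix
\[
M^p(k,f)=\bigl(p^{\delta(F_1,F_2)/2}f(F_1F_2)\bigr)_{F_1,F_2},
\]
indexed by the $k$-labeled graphs, is positive semidefinite. Here
$0^0=1$. For $p=1$ this is the reflection positivity of \cite{LS}, which
originates in \cite{FLS}.

For $p=0$ the matrix is block diagonal. Call $F$ an \emph{extension} of
$H$ if $H$ is an induced subgraph of $F$, and let $F_1\cup_HF_2$ be the
result of gluing two extensions along $H$, keeping their other nodes
distinct. Then $f$ is $0$-reflection positive if and only if for every
$H$ the matrix $(f(F_1\cup_HF_2))$, indexed by the extensions of $H$, is
positive semidefinite.

\subsection{The limit object}

A \emph{kernel} is a bounded symmetric measurable function
$U:[0,1]^2\to[0,\infty)$. A \emph{clique kernel} is a sequence
$W=(W_2,W_3,\dots)$, where $W_r$ is a bounded nonnegative measurable
function of variables $x_T\in[0,1]$, $\emptyset\ne T\subsetneq[r]$, that
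is invariant under the permutations of $[r]=\{1,\dots,r\}$. The precise
meaning of (\ref{INFORMAL}) is
\[
t(F,W)=\E\prod_{S\in\Cl(F),\ |S|\ge2}
W_{|S|}\bigl((x_T)_{\emptyset\ne T\subsetneq S}\bigr),
\]
where the $x_T$, $T\subseteq V(F)$, are independent and uniform in
$[0,1]$. Note that $W_2$ is a kernel, and that $t(F,W)=t(F,W_2)$ when $F$
is triangle-free.

\begin{theorem}\label{MAIN}
Let $0\le p\le1$, and let $f$ be a graph parameter. If $p>0$, put
$C=(1/p,1,1,\dots)$. If $p=0$, assume that $f$ is tame, and let $C$ be
any sequence for which $f$ is $C$-bounded. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $f\in\TT_p$.
\item[\rm(b)] $f=t(\cdot,W)$ for a clique kernel $W$ with $W_r\le C_r$
for all $r$. If $p>0$, we also require $W_r\equiv1$ for $r\ge3$.
\item[\rm(c)] $f$ is normalized, multiplicative and $p$-reflection
positive.
\item[\rm(d)] $f$ is normalized and multiplicative, and for every $n$
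there is a random complex $\mathbf X_n$ on $[n]$ such that
\[
f(F)=C^F\Pr\bigl(\Cl(F)\subseteq\mathbf X_n\bigr)
\]
for all graphs $F$ on $[n]$. If $p>0$, we also require $\mathbf X_n$ to
be a clique complex.
\end{itemize}
If $p=0$ and these conditions hold, then for every sequence $p_n\to0$
with $p_n=n^{-o(1)}$ there are graphs $G_n$ on $n$ nodes such that
$t_{p_n}(F,G_n)\to f(F)$ for all $F$.
\end{theorem}

\noindent{\bf Remarks. 1.} The case $p=1$ is Theorem 2.2 of \cite{LS},
and we deduce the case $p>0$ from it by scaling. The new content is the
case $p=0$.

\smallskip

{\bf 2.} By the last assertion, the set of tame limits is the same for
all sequences $p_n\to0$ with $p_n=n^{-o(1)}$. All the functions
$W_3,W_4,\dots$ appear however slowly $p_n$ tends to $0$.

\subsection{Triangle-free graphs and forcing}

Nothing is lost in the constants $C_r$ in Theorem \ref{MAIN}. Taking
$C=(c,1,1,\dots)$ and $U=W_2$, we see at once how much of the
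Bollob\'as--Riordan conjecture is true.

\begin{corollary}\label{BRCOR}
If $f\in\TT_0$ and $f(F)\le c^{e(F)}$ for all $F$, then there is a kernel
$U\le c$ such that $f(F)\le t(F,U)$ for all $F$, with equality whenever
$F$ is triangle-free.
\end{corollary}

The kernel $W_2$ also describes the global structure of the graphs. Let
$U_G$ be the adjacency matrix of $G$, viewed as a step function on
$[0,1]^2$. The \emph{cut norm} is
$\|U\|_\square=\sup_{A,B}|\int_{A\times B}U|$, and the \emph{cut distance}
$\delta_\square(U,U')$ is the infimum of the cut norm of the difference
over all measure preserving relabelings of $U'$.

\begin{corollary}\label{CUTCOR}
If $W$ is a clique kernel and $t_{p_n}(F,G_n)\to t(F,W)$ for all $F$,
then $\delta_\square(U_{G_n}/p_n,W_2)\to0$.
\end{corollary}

Consider sequences with $|V(G_n)|\to\infty$ and edge density
$p_n=t(K_2,G_n)=|V(G_n)|^{-o(1)}$, for which the limit $f$ exists and
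satisfies $f(F)\le c^{e(F)}$ for some $c$. Following \cite{SSTZ}, a
family $\FF$ of graphs is \emph{sparse forcing} if every such $f$ that
equals $1$ on $\FF$ equals $1$ on all graphs. It is conjectured in
\cite{SSTZ} that no finite family has this property.

\begin{corollary}\label{FORCING}
A sparse forcing family contains graphs with arbitrarily large cliques,
and hence is infinite. Conversely, every family that contains the
$4$-cycle and graphs with arbitrarily large cliques is sparse forcing.
\end{corollary}

\section{Examples}

In this section, and in the proofs of the corollaries, $C_k$ denotes the
cycle of length $k$. We use the standard fact that a kernel with
$t(C_4,U)=t(K_2,U)^4$ is constant almost everywhere (cf.\ \cite{CGW}).

\subsection{Constant clique kernels}\label{CONST}

For any nonnegative numbers $c_2,c_3,\dots$, the parameter
$\prod_rc_r^{k_r(F)}$ belongs to $\TT_0$. The example of \cite{SSTZ} has
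$c_3=1/e$ and $c_r=1$ for all other $r$. Thus the number of $r$-cliques
of a sparse graph can be raised or lowered by any constant factor, while
every graph without an $r$-clique keeps its random-like density.

\subsection{Node variables are not enough}

Let $W_3$ be the indicator of the event $x_{12},x_{13},x_{23}\le1/2$, and
let $W_r=1$ for $r\ne3$. Then $t(F,W)=2^{-m}$, where $m$ is the number of
edges of $F$ that lie in a triangle. Suppose that a clique kernel $W'$
depending only on node variables has the same densities. The densities
of $K_2$ and $C_4$ give $W_2'=1$. Put $U(x,y)=\int W_3'(x,y,z)\,dz$. The
triangle gives $t(K_2,U)=2^{-3}$, and the $4$-cycle with a triangle
erected on each edge gives $t(C_4,U)=2^{-12}$. Hence $U=2^{-3}$. But two
triangles with a common edge give $\int U^2=2^{-5}$, a contradiction.

\subsection{A limit that is not tame}\label{WILD}

Give $\R^d\times\R^d$ the standard Gaussian measure, and let
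\[
U_d\bigl((x,x'),(y,y')\bigr)
=\exp\bigl(d^{-1/4}(x\cdot y-x'\cdot y')-\sqrt d\,\bigr).
\]
If $A$ is the adjacency matrix of $F$, then for large $d$
\[
t(F,U_d)=e^{-e(F)\sqrt d}\det\bigl(I-d^{-1/2}A^2\bigr)^{-d/2},
\]
which tends to $f(F)=\exp(\tr(A^4)/4)$. Truncating the functions $U_d$
and applying Lemma \ref{SAMPLE} below, we get $f\in\TT_0$. We have
$f(C_4)=e^8$, and $f(C_{2k})=e^{3k}$ for $k\ge3$.

Suppose that these values are given by (\ref{KERNEL}) for a symmetric
$U\ge0$, bounded or not. Then $\int U(x,z)U(z,y)\,dz$ is a positive
semidefinite Hilbert--Schmidt kernel, whose eigenvalues satisfy
$\sum_is_i^k=f(C_{2k})$ for $k\ge2$. The equations with $k\ge3$ leave
just one nonzero eigenvalue, namely $e^3$. This gives $f(C_4)=e^6$, a
contradiction. So tameness cannot be omitted from
(a)$\Rightarrow$(b), even if the $W_r$ are allowed to be unbounded.

\section{Tools}

All measurable spaces below are standard Borel, and $|\mu|$ denotes the
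total mass of a measure $\mu$.

\subsection{Two representation theorems}

\begin{theorem}[Berg, Christensen and Ressel \cite{BCR}]\label{MOMENT}
Let $\varphi$ be a bounded real function on a countable commutative
monoid, such that the matrix $(\varphi(st))_{s,t}$ is positive
semidefinite. Let $\Omega$ be the compact space of monoid homomorphisms
$\omega$ into $([-1,1],\cdot)$. Then there is a unique finite measure $m$
on $\Omega$ with $\varphi(s)=\int\omega(s)\,dm(\omega)$ for all $s$.
\end{theorem}

By the Stone--Weierstrass theorem, the functions $\omega\mapsto\omega(s)$
span a dense subspace of the continuous functions on $\Omega$.

\begin{theorem}[Aldous, Hoover, Kallenberg; see {\cite[Chapter 7]{Kal}},
\cite{Aus}]\label{AHK}
Let $(Z_S)$ be $\{0,1\}$-valued random variables, indexed by the finite
subsets of $\N$, whose joint law is invariant under finite permutations
of $\N$. Then $(Z_S)$ has the law of
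$\bigl(h_{|S|}((y_T)_{T\subseteq S})\bigr)_S$, where the $y_T$ are
independent and uniform in $[0,1]$, and each $h_r$ is a measurable
$\{0,1\}$-valued function invariant under the permutations of $[r]$.
\end{theorem}

\subsection{Cascades}

For a finite set $T$, let $2^T$ be the complex of its subsets and
$\partial T$ the complex of its proper subsets. A \emph{cascade} $\kappa$
on a finite complex $X$ assigns to each $T\in X$ a variable $y_T$, with
values in some space, and a \emph{transition} $\kappa_T$. This is a
measure of mass at most $1$ for $y_T$, depending measurably on
$y_{\partial T}=(y_S)_{S\subsetneq T}$. For a subcomplex $Y\subseteq X$,
composing the transitions in any order that extends inclusion gives a
measure
\[
\kappa[Y]=\bigotimes_{T\in Y}\kappa_T
\]
for $(y_T)_{T\in Y}$. By Fubini's theorem the order does not matter. We
call $\kappa_T$ \emph{stochastic} if it has mass $1$ for
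$\kappa[\partial T]$-almost all $y_{\partial T}$. We need three elementary
facts.

\begin{itemize}
\item[(C1)] The marginal of $\kappa[X]$ on $Y$ is at most $\kappa[Y]$.
Equality holds if $\kappa_T$ is stochastic for all $T\in X\setminus Y$.
\item[(C2)] The measures $\kappa[2^T]$, $T\in X$, determine each
$\kappa_T$ up to a $\kappa[\partial T]$-null set. Changing the
transitions on such null sets changes none of the measures $\kappa[Y]$.
\item[(C3)] There are measurable functions $\phi_T$, depending only on
$\kappa_T$, with the following property. Take independent uniform
$u_T\in[0,1]$ and put $y_T=\phi_T(u_T,y_{\partial T})$. Here $\phi_T$ may
take an extra value $\dagger$, and does so whenever one of its arguments
is $\dagger$. Then $\kappa[Y]$ is the law of $(y_T)_{T\in Y}$ restricted
to the event that none of these variables is $\dagger$.
\end{itemize}

For (C1), integrate out the sets of $X\setminus Y$, largest first; the
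inequality shows that the exceptional null sets do not affect the case
of equality. Fact (C2) follows by induction on $|X|$ from (C1) and
$\kappa[2^T]=\kappa[\partial T]\otimes\kappa_T$. For (C3), put the missing
mass on $\dagger$ and use the usual randomization of a probability
transition.

For a finite set $Q$, let $Q(m)$ be the complex of those subsets of
$Q\times[m]$ on which the projection to $Q$ is injective. Its maximal
members are the \emph{transversals}. A cascade on $2^Q$ induces a cascade
on $Q(m)$, denoted by the same letter, in which each set uses the
transition of its projection. The next lemma turns an inequality between
measures into an inequality between transitions.

\begin{lemma}\label{DOMINATE}
Let $\lambda$ and $\alpha$ be cascades on $2^Q$, with variables $\eta_T$
and $(\eta_T,\zeta_T)$ respectively. Suppose that for every $m$, the
$\eta$-marginal of $\alpha[Q(m)]$ is at most $\lambda[Q(m)]$. Then the
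$\eta_Q$-marginal of $\alpha_Q$ is at most $\lambda_Q$,
$\alpha[\partial Q]$-almost everywhere.
\end{lemma}

\begin{proof}
Let $k=|Q|$. For $k=0$ the conclusion is the hypothesis, so let $k\ge1$.
Fix a measurable set $A$ and a number $b>0$. Let $D$ be the set of those
$\eta_{\partial Q}$ for which $\lambda_Q(A)\le b$, and put
\[
\psi=\mathbf 1_D\cdot\alpha_Q(\eta_Q\in A).
\]
It suffices to show that $\psi\le b$ almost everywhere, since we can then
let $b$ run through the positive rationals and $A$ through a countable
generating algebra.

Consider the event that on every transversal, the top $\eta$-variable
lies in $A$ and the tuple of lower ones lies in $D$. Its
$\lambda[Q(m)]$-measure is at most $b^{m^k}$. Using (C3) for $\alpha$,
regard $\psi$ as a function of $(u_T)_{T\subsetneq Q}$, equal to $0$ when
$\dagger$ occurs. The hypothesis gives
\begin{equation}\label{BLOW}
\E\prod_{R\text{ transversal}}\psi\bigl((u_T)_{T\subsetneq R}\bigr)
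\le b^{m^k}.
\end{equation}

Suppose that $\psi>b$ on a set of positive measure. By Lebesgue's
differentiation theorem, there is a box $\prod_{T\subsetneq Q}J_T$ on
which $\psi$ has an average $a>b$. The complex $Q(m)$ has $O(m^{k-1})$
non-maximal members. So with probability $e^{-O(m^{k-1})}$, each variable
in (\ref{BLOW}) lies in the interval $J_T$ of its projection. Condition
on this event; the variables remain independent.

Now build $Q(m)$ from $2^Q$ by replacing one element $q$ of $Q$ at a time
by $m$ copies. At each step, given the variables whose index contains no
copy of $q$, the new product over transversals consists of $m$
independent copies of the old one. By Jensen's inequality, its
expectation is at least the $m$-th power of the old expectation. Hence
the left side of (\ref{BLOW}) is at least $e^{-O(m^{k-1})}a^{m^k}$, which
is a contradiction for large $m$.
\end{proof}

\subsection{Changing the weight of one clique size}

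The example in \cite{SSTZ} is a high tensor power, which magnifies a small
error term coming from triangles. We use the same device, but need an
error term that comes from $r$-cliques alone. For $K_4$, related effects
appear in Thomason's construction from quadratic forms \cite{Tho} and in
the work of Cs\'oka, Hubai and Lov\'asz \cite{CHL}.

\begin{lemma}\label{GADGET}
Let $r\ge3$ and $\gamma\in\R$. For each prime $q>r$ there are a symmetric
function $Z:\Fq^2\to[-1,1]$ and an integer $L\ge0$ such that the following
holds. For every graph $F$ and all $a\in[0,1]^{E(F)}$, as $q\to\infty$,
\[
\Bigl(\E\prod_{uv\in E(F)}\bigl(1+a_{uv}Z(x_u,x_v)\bigr)\Bigr)^L
\longrightarrow
\exp\Bigl(\gamma\sum_{S\in\Cl(F),\,|S|=r}\ \prod_{uv\subseteq S}a_{uv}\Bigr).
\]
Here the $x_u$ are independent and uniform in $\Fq$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\ne0$. With a phase $\theta$ to be chosen, put
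\[
Z(x,y)=\cos\Bigl(\frac{2\pi}{q}\bigl(x^2+y^2+2(r-1)xy\bigr)+\theta\Bigr).
\]
Let $H$ be a fixed graph with $h\ge2$ nodes, none of them isolated.
Expanding the cosines,
\[
t(H,Z)=2^{-e(H)}\sum_{s\in\{\pm1\}^{E(H)}}
e^{i\theta\sum s_{uv}}\ \E\,e^{2\pi i\,x^{\mathsf T}M_sx/q}.
\]
The symmetric matrix $M_s$ has entry $(r-1)s_{uv}$ at an edge $uv$, entry
$0$ at a non-edge, and diagonal entries $\sum_{v:\,uv\in E(H)}s_{uv}$. The
last expectation is a normalized Gauss sum, of absolute value
$q^{-\rk(M_s)/2}$. For large $q$ the rank over $\Fq$ equals the rank over
$\R$, and it is not $0$.

Suppose that the rank is $1$, so that $M_s=\pm yy^{\mathsf T}$ for a real
vector $y$. No row of $M_s$ is zero, so no entry is zero, and $H$ is
complete. If $h=2$ then $\det M_s=1-(r-1)^2\ne0$, so $h\ge3$. Since
$|y_uy_v|=r-1$ for all $u\ne v$, all the $|y_u|$ are equal. Thus
$M_s=\sigma(r-1)zz^{\mathsf T}$ with $\sigma,z_u\in\{\pm1\}$, and
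$s_{uv}=\sigma z_uz_v$. Comparing diagonal entries gives $z_u\sum_vz_v=r$
for every $u$. Hence all $z_u$ are equal, $h=r$, and $s$ is constant.
Conversely, if $H=K_r$ and $s\equiv\sigma$, the quadratic form is
$\sigma(r-1)(\sum_ux_u)^2$.

It follows that $t(H,Z)=O(1/q)$ for $H\not\cong K_r$, and
\[
t(K_r,Z)=c\,\mathrm{Re}\bigl(e^{i\theta\binom r2}\Gamma_q\bigr)+O(1/q),
\qquad c=2^{1-\binom r2},
\]
where $\Gamma_q=\E\,e^{2\pi i(r-1)x^2/q}$ has absolute value $q^{-1/2}$.
The error terms are uniform in $\theta$. Choose $\theta$ so that
$e^{i\theta\binom r2}\Gamma_q=\mathrm{sign}(\gamma)q^{-1/2}$. Expanding
over the subsets of $E(F)$, we see that the expectation in the lemma is
\[
1+\mathrm{sign}(\gamma)\,c\,q^{-1/2}\sum_S\prod_{uv\subseteq S}a_{uv}
+O(1/q).
\]
So we can take $L=\lfloor|\gamma|\sqrt q/c\rfloor$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{MAIN}: the case $p>0$, and
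(a)$\Rightarrow$(c)}

Let $p>0$ and $g(F)=p^{e(F)}f(F)$. Condition (a) says that $g$ is a limit
of parameters $t(\cdot,G_n)$, and (b) says that $g=t(\cdot,U)$ for a kernel
$U\le1$. If $F_i$ has $l_i$ edges between labeled nodes, then
\[
e(F_1F_2)=\bigl(e(F_1)-l_1/2\bigr)+\bigl(e(F_2)-l_2/2\bigr)
+\delta(F_1,F_2)/2.
\]
So $M^1(k,g)=DM^p(k,f)D$ for a positive diagonal matrix $D$, and (c) says
that $g$ is normalized, multiplicative and reflection positive. By
M\"obius inversion, (d) says that $g$ is normalized and multiplicative,
and that $\sum_{F'}(-1)^{e(F')-e(F)}g(F')\ge0$ for all $F$, where $F'$ runs
over the supergraphs of $F$ on the same nodes. These four conditions are
equivalent by \cite[Theorem 2.2]{LS}.

From now on $p=0$. By the case just treated, $t_{p_n}(\cdot,G_n)$ is
normalized, multiplicative and $p_n$-reflection positive. The entries of
$M^{p_n}(k,t_{p_n}(\cdot,G_n))$ converge to those of $M^0(k,f)$, so (a)
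implies (c).

\subsection{Proof of Theorem \ref{MAIN}: (c)$\Rightarrow$(d)}\label{HARD}

We first construct, for each $F$, a measure that plays the role of the set
of homomorphisms of $F$ into the limit. We then enlarge these measures so
that they are generated by cascades, and show that only the transitions
of cliques can lose mass. The random complex will consist of the sets that
survive in the sense of (C3).

Put $g(F)=f(F)/C^F$. Every clique of $F_1\cup_HF_2$ lies in $F_1$ or in
$F_2$, so $C^{F_1\cup_HF_2}=C^{F_1}C^{F_2}/C^H$. Hence $g$ is $0$-reflection
positive. Since $g(H)=g(H\cup_HH)$ is a diagonal entry, we have
$0\le g\le1$. Also $g=1$ on edgeless graphs, including $K_0$.

Fix $0<\eps<1$. Let $g_\eps(F)=\E\,g(F[U])$, where $U$ contains each node
of $F$ independently with probability $1-\eps$. It suffices to find a
random complex $\mathbf X$ on $[n]$ with
\begin{equation}\label{GOAL}
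g_\eps(F)=\Pr\bigl(\Cl(F)\subseteq\mathbf X\bigr)
\qquad\text{for all $F$ on $[n]$}.
\end{equation}
Indeed, there are only finitely many complexes on $[n]$, so we can then
let $\eps\to0$ along a subsequence.

\subsubsection*{Systems of measures}

A \emph{system} assigns to every graph $H$ a space $\Omega_H$ with a
measurable function $d:\Omega_H\to[\eps,1]$, and to every graph $F$ a
measure $\mu_F$ on $\prod_{T\subseteq V(F)}\Omega_{F[T]}$, whose coordinates
we denote by $\xi_T$. We require that graph isomorphisms act functorially
on the spaces and preserve $d$ and the measures, that $|\mu_{K_0}|=1$, and
that the following \emph{deletion rule} holds.

\begin{itemize}
\item[(D)] If a node $v$ of $F$ has neighborhood $N$, then the marginal of
$\mu_F$ on $(\xi_T)_{T\not\ni v}$ is $d(\xi_N)\,\mu_{F-v}$.
\end{itemize}

One should think of $d(\xi_N)$ as the normalized number of common neighbors
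of the image of $N$. The rule implies that $0<|\mu_F|\le1$.

\begin{lemma}\label{SYSTEM}
There is a system with $|\mu_F|=g_\eps(F)$ for all $F$.
\end{lemma}

\begin{proof}
For extensions $F_1,F_2$ of $H$, we have
\begin{equation}\label{SPLIT}
g_\eps(F_1\cup_HF_2)=\sum_{U\subseteq V(H)}\Pr(U)\,
\E\,g\bigl(F_1[U\cup U_1]\cup_{H[U]}F_2[U\cup U_2]\bigr),
\end{equation}
where the $U_i\subseteq V(F_i)\setminus V(H)$ are independent random subsets.
Each term is a positive semidefinite matrix in $(F_1,F_2)$, so $g_\eps$ is
$0$-reflection positive.

Next, let $F$ be an extension of $H$ by one node $v$. Apply (\ref{SPLIT})
to the extensions $F\cup_HF_i$ of $F$. The terms with $v\notin U$ add up to
$\eps g_\eps(F_1\cup_HF_2)$. Therefore the matrix
\begin{equation}\label{LOWER}
\bigl(g_\eps(F\cup_HF_1\cup_HF_2)-\eps g_\eps(F_1\cup_HF_2)\bigr)_{F_1,F_2}
\end{equation}
is positive semidefinite too.

The extensions of $H$, up to isomorphisms fixing $H$ pointwise, form a
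commutative monoid under $\cup_H$. Theorem \ref{MOMENT} gives a space
$\Omega_H$ and a measure $m_H$ with $g_\eps(F)=\int\omega(F)\,dm_H(\omega)$
for every extension $F$. (These measures are analogous to the random
homomorphisms of Razborov \cite{Raz}.) If $F$ is a one-node extension, then
(\ref{LOWER}) gives $\int(\omega(F)-\eps)h^2\,dm_H\ge0$ for a dense set of
continuous functions $h$. Hence $\omega(F)\ge\eps$ almost everywhere.

For $T\subseteq V(F)$ and $H=F[T]$, define $\rho_T:\Omega_F\to\Omega_H$ by
$(\rho_T\omega)(F')=\omega(F\cup_HF')$. These restriction maps are compatible
with composition. The image of $m_F$ under $\rho_T$ is $\omega(F)\,m_H$,
because both measures give the function $\omega\mapsto\omega(F')$ the
integral $g_\eps(F\cup_HF')$.

Let $\mu_F$ be the image of $m_F$ under
$\omega\mapsto(\rho_T\omega)_{T\subseteq V(F)}$. For $\omega\in\Omega_H$ put
$d(\omega)=\max(\eps,\omega(H^*))$, where $H^*$ is $H$ with a new node joined
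to all others. If $v$ has neighborhood $N$ in $F$, then
$F=(F-v)\cup_{F[N]}F[N]^*$. So $\omega(F)=d(\rho_N\omega)$ for
$m_{F-v}$-almost all $\omega$, and (D) follows.
\end{proof}

Let $B\subseteq V(F)$. For $T\subseteq V(F)\setminus B$, collect the
coordinates into blocks $y_T=(\xi_{T\cup B'})_{B'\subseteq B}$. We say that
$F$ \emph{factorizes over $B$} if there is a cascade $\kappa$ on
$2^{V(F)\setminus B}$, with these variables, such that
\[
\mu_{F[B\cup T]}=\kappa[2^T]\qquad\text{for all }T\subseteq V(F)\setminus B.
\]
By (C2), the transition $\kappa_T$ is essentially determined by the pair
$(F[B\cup T],B)$. So we may take it from any factorization over $B$ that
involves this graph, or copy it from an isomorphic pair. We use this freely.

\begin{lemma}\label{NONCLIQUE}
If $\kappa$ is a factorization of $F$ over $B$, and
$T\subseteq V(F)\setminus B$ is not a clique, then $\kappa_T$ is stochastic.
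\end{lemma}

\begin{proof}
We may assume that $V(F)=B\cup T$. Let $u,v\in T$ be nonadjacent, and put
$R=T\setminus\{u,v\}$ and $X=2^{R\cup\{u\}}\cup2^{R\cup\{v\}}$. Given the
variables indexed by $2^R$, the measure $\kappa[X]$ is a product of two
factors, one for the sets containing $u$ and one for those containing $v$.
By (D) for $F-v$ and $F-u$, their masses are $d(\xi_{N(u)})$ and
$d(\xi_{N(v)})$ almost everywhere. Using (D) twice more,
\[
|\kappa[X]|=\int d(\xi_{N(u)})\,d(\xi_{N(v)})\,d\mu_{F-u-v}
=|\mu_F|=|\kappa[2^T]|.
\]
But $|\kappa[2^T]|\le|\kappa[\partial T]|\le|\kappa[X]|$ by (C1). So equality
holds, and $\kappa_T$ is stochastic.
\end{proof}

\subsubsection*{Independent sets}

In the next lemma we attach infinitely many random common neighbors to every
finite set of nodes. Using spare nodes to obtain conditional independence is
an idea from the proof of Theorem \ref{AHK}; see \cite{Aus,Kal}.

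\begin{lemma}\label{INDEP}
There is a system with $|\mu_F|=g_\eps(F)$ for all $F$, in which $F$
factorizes over $B$ whenever $V(F)\setminus B$ is an independent set.
\end{lemma}

\begin{proof}
Start with the system $\mu$ of Lemma \ref{SYSTEM}. We extend each graph $F$
to a countable graph $F^+$ in rounds. In each round, for every finite set $N$
of existing nodes that has not been treated before, and every $j\in\N$, we add
a new node named $(N,j)$ and join it to the nodes of $N$. Define
\emph{supports} by $\supp v=\{v\}$ for $v\in V(F)$ and $\supp(N,j)=\supp N$,
where the support of a set is the union of the supports of its elements. The
nodes with support contained in $T$ induce $F[T]^+$.

Call a finite set $A\subseteq V(F^+)$ \emph{closed} if it contains $V(F)$, and
contains $N$ whenever $(N,j)\in A$. Every finite set lies in a closed one. For
closed $A$, consider the measure
\begin{equation}\label{CLOSED}
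\prod_{(N,j)\in A}d(\xi_N)^{-1}\cdot\mu_{F^+[A]}.
\end{equation}
These measures are consistent. Indeed, if $A\subseteq A'$ are closed, delete
the nodes of $A'\setminus A$, latest round first. When $(N,j)$ is deleted, its
neighborhood is exactly $N$, so (D) cancels its factor. Kolmogorov's theorem
now gives a measure $\mu_F^+$ for all the $\xi_S$, with $S\subseteq V(F^+)$
finite. Its mass is $|\mu_F|$.

For $T\subseteq V(F)$, put $\xi_T^+=(\xi_S)_{\supp S=T}$ and
$d(\xi_T^+)=d(\xi_T)$. The range of $\xi_T^+$ depends only on $F[T]$. If $A$
is closed for $F-v$, then $A\cup\{v\}$ is closed for $F$, and $v$ has the same
neighbors in it as in $F$. So (D) holds for $\mu^+$, and $\mu^+$ is a system.
We show that it has the required property.

Let $I=V(F)\setminus B$ be independent, so that $N(v)\subseteq B$ for $v\in I$.
For $J\subseteq I$, the block $y_J$ consists of the $\xi_S$ with
$I\cap\supp S=J$. By (D),
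\[
P=|\mu_{F[B]}|^{-1}\prod_{v\in I}d(\xi_{N(v)})^{-1}\cdot\mu_F^+
\]
is a probability measure, and its marginal on $2^J$ is given by the same
formula for the graph $F[B\cup J]$.

We claim that under $P$, for $\emptyset\ne J\subseteq I$, the block $y_J$ is
conditionally independent of $(y_{J'})_{J'\not\supseteq J}$ given
$y_{\partial J}$. Let $h$ be a bounded function of $(y_{J'})_{J'\subseteq J}$
with $\E(h\mid y_{\partial J})=0$. Let $\varphi$, with $|\varphi|\le1$, be a
function of finitely many $\xi_S$ with $J\not\subseteq\supp S$. It suffices to
prove that $\E(h\varphi)=0$. Given $\delta>0$, choose a bounded function $h'$
of finitely many $\xi_S$ with $\supp S\subseteq B\cup J$, such that
$\E|h-h'|<\delta$. Let $A$ be a closed set containing all the sets $S$ used by
$\varphi$ and $h'$.

For $v\in I\setminus J$, choose distinct integers $j_v$ that are not the second
component of any node of $A$. Define $\sigma$ on $A$ recursively by
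\[
\sigma(v)=v\quad(v\in B\cup J),\qquad
\sigma(v)=(N(v),j_v)\quad(v\in I\setminus J),
\]
and $\sigma(N,j)=(\sigma(N),j)$. By induction on the rounds, $\sigma$ is
injective. It is an isomorphism from $F^+[A]$ onto $F^+[\sigma(A)]$, it fixes
the nodes with support in $B\cup J$, and $\sigma(A)$ is closed for
$F[B\cup J]$. For $v\in I\setminus J$, the factor $d(\xi_{N(v)})^{-1}$ in the
definition of $P$ is precisely the factor of $\sigma(v)$ in (\ref{CLOSED}), and
all other factors correspond as well. Hence $(\xi_S)_{S\subseteq A}$ and
$(\xi_{\sigma(S)})_{S\subseteq A}$ have the same law under $P$, when the spaces
are identified by $\sigma$.

Let $\varphi^\sigma$ be $\varphi$ evaluated at the $\xi_{\sigma(S)}$. Then
$\E(h'\varphi)=\E(h'\varphi^\sigma)$. For the sets $S$ used by $\varphi$ we have
$I\cap\supp\sigma(S)=J\cap\supp S\subsetneq J$. So $\varphi^\sigma$ is a
function of $y_{\partial J}$, and $\E(h\varphi^\sigma)=0$. Therefore
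$|\E(h\varphi)|\le2\delta$, which proves the claim.

Let $P_J$ be the conditional law of $y_J$ given $y_{\partial J}$. In an order
that extends inclusion, no predecessor of $J$ contains $J$. So by the claim,
the marginal of $P$ on each $2^J$ is $\bigotimes_{J'\subseteq J}P_{J'}$. We
obtain a factorization by putting $\kappa_\emptyset=\mu^+_{F[B]}$,
$\kappa_{\{v\}}=d(\xi_{N(v)})P_{\{v\}}$, and $\kappa_J=P_J$ for $|J|\ge2$.
\end{proof}

\subsubsection*{General graphs}

\begin{prop}\label{FACTOR}
In the system of Lemma \ref{INDEP}, every graph $F$ factorizes over every
$B\subseteq V(F)$.
\end{prop}

\begin{proof}
We use induction on the chromatic number of $F-B$, starting from Lemma
\ref{INDEP}. Assume the assertion whenever $F-B$ is $c$-colorable. We prove it
for all $F$ and $B$ such that $V(F)\setminus B$ is a disjoint union $Q\cup I$,
with $F[Q]$ being $c$-colorable and $I$ independent. This is done by a second
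induction, on $|I|$. The case $I=\emptyset$ is our assumption, so let
$I\ne\emptyset$. Let $y_S$, $S\subseteq Q\cup I$, be the blocks over $B$. For
$T\subseteq Q$, put
\[
\eta_T=(y_{T\cup J})_{J\subsetneq I},\qquad\zeta_T=y_{T\cup I}.
\]
We have three kinds of factorization at our disposal.

First, for each $v\in I$ the graph $F-v$ factorizes over $B$, by the second
induction. By (C2), these factorizations combine into one cascade $\kappa$ on
the complex of all $S\subseteq Q\cup I$ with $S\not\supseteq I$. The transitions
\[
\lambda_T=\bigotimes_{J\subsetneq I}\kappa_{T\cup J}\qquad(T\subseteq Q)
\]
form a cascade on $2^Q$ with variables $\eta_T$.

Second, $F$ factorizes over $B\cup I$, by the first induction. This gives a
cascade $\alpha$ on $2^Q$ with variables $(\eta_T,\zeta_T)$, and
$\alpha[2^Q]=\mu_F$.

Third, by Lemma \ref{INDEP}, $F$ has a factorization $\beta$ over $B\cup Q$.
For $J\subsetneq I$ we may take
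$\beta_J=\bigotimes_{T\subseteq Q}\kappa_{T\cup J}$, by (C2). Thus
$\beta[\partial I]=\lambda[2^Q]$. Since $\beta[2^I]=\mu_F$, fact (C1) shows that
\begin{equation}\label{DOM}
\text{the $\eta$-marginal of $\alpha[2^Q]$ is at most $\lambda[2^Q]$.}
\end{equation}

Now let $F_m$ arise from $F$ by replacing each node of $Q$ by $m$ nonadjacent
twins. The set $Q\times[m]$ still induces a $c$-colorable graph, and $I$ is
unchanged. So everything above applies to $F_m$, and gives cascades $\lambda'$
and $\alpha'$ on $2^{Q\times[m]}$ that satisfy (\ref{DOM}). If
$\widetilde T\in Q(m)$ projects to $T$, then the projection is an isomorphism
from $F_m[B\cup\widetilde T\cup I]$ to $F[B\cup T\cup I]$. Hence we may assume
that on $Q(m)$ the cascades $\lambda'$ and $\alpha'$ are those induced by
$\lambda$ and $\alpha$. A set outside $Q(m)$ contains two twins, so its
$\alpha'$-transition is stochastic by Lemma \ref{NONCLIQUE}.

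Take marginals on $Q(m)$ in the inequality (\ref{DOM}) for $F_m$. Using the
equality in (C1) for $\alpha'$ and the inequality for $\lambda'$, we find that
the $\eta$-marginal of $\alpha[Q(m)]$ is at most $\lambda[Q(m)]$. By Lemma
\ref{DOMINATE}, the $\eta_Q$-marginal of $\alpha_Q$ is at most $\lambda_Q$
almost everywhere. Applying the same argument to $F[B\cup T\cup I]$, we get
this for every $T\subseteq Q$ in place of $Q$.

Consequently, the measure obtained from $\alpha[2^T]$ by forgetting $\zeta_T$
has a density at most $1$ with respect to $\alpha[\partial T]\otimes\lambda_T$.
Define $\kappa_{T\cup I}$ as this density times the conditional law of
$\zeta_T$ given the other variables of $\alpha[2^T]$. These other variables are
exactly the $y_S$ with $S\subsetneq T\cup I$. So we have extended $\kappa$ to a
cascade on $2^{Q\cup I}$, and $\alpha_T=\lambda_T\otimes\kappa_{T\cup I}$ holds
$\alpha[\partial T]$-almost everywhere. By (C2),
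\[
\kappa[2^{T\cup I}]=\alpha[2^T]=\mu_{F[B\cup T\cup I]}\qquad(T\subseteq Q).
\]
For sets not containing $I$, the required identity holds by the choice of
$\kappa$. Thus $F$ factorizes over $B$.
\end{proof}

We can now prove (\ref{GOAL}). Let $\kappa$ be a factorization over $\emptyset$
of the complete graph on $[n]$. Generate the variables $y_T$ as in (C3), and
let $\mathbf X=\{T:y_T\ne\dagger\}$. This is a random complex. Let $F$ be any
graph on $[n]$, with a factorization $\kappa^F$ over $\emptyset$. For the
cliques $T$ of $F$ we may take $\kappa^F_T=\kappa_T$, and all other transitions
of $\kappa^F$ are stochastic by Lemma \ref{NONCLIQUE}. Hence, by (C1) and (C3),
\[
g_\eps(F)=|\kappa^F[2^{[n]}]|=|\kappa[\Cl(F)]|
=\Pr\bigl(\Cl(F)\subseteq\mathbf X\bigr).
\]

\subsection{Proof of Theorem \ref{MAIN}: (d)$\Rightarrow$(b)}

Again let $g(F)=f(F)/C^F$. After a random relabeling, the law of $\mathbf X_n$
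is invariant under permutations of $[n]$. Adding isolated nodes does not change
$g$, so $g(F)=\Pr(\Cl(F)\subseteq\mathbf X_n)$ whenever $V(F)\subseteq[n]$. A
subsequential limit in distribution is an exchangeable random complex
$\mathbf X$ on $\N$, which satisfies this equation for all $F$ and almost surely
contains all singletons. Theorem \ref{AHK} gives functions $h_r$ such that
\begin{equation}\label{HREP}
g(F)=\E\prod_{S\in\Cl(F),\ |S|\ge2}h_{|S|}\bigl((y_T)_{T\subseteq S}\bigr).
\end{equation}

We remove $y_\emptyset$ by the usual variance argument (cf.\ \cite{DJ}). Let
$g_y(F)$ be the conditional expectation of the product given $y_\emptyset=y$.
Both $g$ and $g_y$ are multiplicative. Applying (\ref{HREP}) to two disjoint
copies of $F$, we get $\int g_y(F)^2\,dy=g(F)^2=(\int g_y(F)\,dy)^2$. So $g_y=g$
for almost all $y$, and we fix $y_\emptyset$ at such a value.

It remains to remove the dependence of $h_r$ on its top variable $y_{[r]}$.
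Write $h_r(\mathbf y,s)$, where $s$ is the top variable, and put
$w_r(\mathbf y)=\int_0^1h_r(\mathbf y,s)\,ds$. Let $\tau_r(\mathbf y,\cdot)$ be
the quantile function of the probability density
$h_r(\mathbf y,\cdot)/w_r(\mathbf y)$, or the identity if $w_r(\mathbf y)=0$.
The functions $w_r$ and $\tau_r$ are measurable and invariant under
permutations of $[r]$. For bounded measurable $\varphi$,
\begin{equation}\label{QUANTILE}
\int_0^1\varphi(s)h_r(\mathbf y,s)\,ds
=w_r(\mathbf y)\int_0^1\varphi(\tau_r(\mathbf y,x))\,dx.
\end{equation}
Express the $y_S$ recursively in new variables, by $y_S=x_S$ for $|S|=1$ and
$y_S=\tau_{|S|}(y_{\partial S},x_S)$ for $|S|\ge2$. Then
$W_r=C_rw_r(y_{\partial[r]})$ is a symmetric function of the $x_T$ with
$\emptyset\ne T\subsetneq[r]$, and $0\le W_r\le C_r$. Applying (\ref{QUANTILE})
to the cliques in (\ref{HREP}), largest first, gives $f(F)=t(F,W)$.

\subsection{Proof of Theorem \ref{MAIN}: (b)$\Rightarrow$(a)}

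Let $\KK$ be the closure, under pointwise convergence, of the set of parameters
$t(\cdot,U)$ with $U$ a kernel. Kernels on other standard probability spaces,
finite ones in particular, give the same set. The following lemma reduces both
(a) and the last assertion of the theorem to showing that $t(\cdot,W)\in\KK$.

\begin{lemma}\label{SAMPLE}
Let $f\in\KK$, and let $p_n\to0$ with $p_n=n^{-o(1)}$. Then there are graphs
$G_n$ on $n$ nodes with $t_{p_n}(F,G_n)\to f(F)$ for all $F$.
\end{lemma}

\begin{proof}
There are only countably many graphs, so by a diagonal argument it is enough to
treat $f=t(\cdot,U)$. For large $n$ we have $p_nU\le1$. Choose independent
uniform $x_1,\dots,x_n\in[0,1]$, and join $i$ and $j$ independently with
probability $p_nU(x_i,x_j)$, to get a random graph $\mathbf G_n$. Let $F$ have
$k$ nodes. By \cite[Lemma 2.4]{LS}, the mean of $t(F,\mathbf G_n)$ is within
$k^2/n$ of $p_n^{e(F)}f(F)$, and its variance is at most $3k^2/n$. Since
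$np_n^{2e(F)}\to\infty$, we get $t_{p_n}(F,\mathbf G_n)\to f(F)$ in probability.
Suitable outcomes $G_n$ therefore converge for all $F$.
\end{proof}

We first approximate $W$ by functions of node variables on a finite set. For
symmetric functions $w_r:[N]^r\to[0,\infty)$, $r\ge2$, put
\[
t(F,w)=\E\prod_{S\in\Cl(F),\ |S|\ge2}w_{|S|}\bigl((i_u)_{u\in S}\bigr),
\]
where the $i_u$ are independent and uniform in $[N]$. Choose independent uniform
$x_T\in[0,1]$ for $T\subseteq[N]$. If $i_1,\dots,i_r$ are distinct and form the
set $S$, let $w_r(i_1,\dots,i_r)=W_r((x_T)_{\emptyset\ne T\subsetneq S})$;
otherwise let it be $1$. A map $V(F)\to[N]$ is injective with probability
$1-O(1/N)$, so the mean of $t(F,w)$ is $t(F,W)+O(1/N)$. The same estimate for
two disjoint copies of $F$ shows that the variance is $O(1/N)$. Hence
$t(\cdot,W)$ is a pointwise limit of parameters $t(\cdot,w)$. It suffices to
prove that these lie in $\KK$, and by continuity we may assume that every $w_r$
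is strictly positive.

Fix $k$; we approximate $t(\cdot,w)$ on the graphs with at most $k$ nodes. The
tensors $b^{\otimes r}$ with $b\in[0,1]^N$ span the symmetric functions on
$[N]^r$, because a symmetric function orthogonal to all of them defines a
polynomial that vanishes on the cube. So there is a finite list of triples
$(r_j,\gamma_j,b_j)$, with $3\le r_j\le k$, $\gamma_j\in\R$ and
$b_j\in[0,1]^N$, such that
\[
\log w_r=\sum_{j:\,r_j=r}\gamma_j\,b_j^{\otimes r}\qquad(3\le r\le k).
\]
Put $a_j(i,i')=(b_j(i)b_j(i'))^{1/(r_j-1)}$. For a set $S$ of size $r_j$,
\begin{equation}\label{ROOT}
\prod_{uv\subseteq S}a_j(i_u,i_v)=\prod_{u\in S}b_j(i_u).
\end{equation}

For a large prime $q$, let $Z_j$ and $L_j$ be given by Lemma \ref{GADGET} for
$r_j$ and $\gamma_j$. On the set $[N]\times\prod_j\Fq^{L_j}$, with the uniform
measure, define
\[
U_q\bigl((i,x),(i',x')\bigr)=w_2(i,i')\prod_j\prod_{l=1}^{L_j}
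\bigl(1+a_j(i,i')Z_j(x_{jl},x'_{jl})\bigr).
\]
This function is symmetric and nonnegative. In $t(F,U_q)$, condition on the
$i_u$. The expectation over the remaining coordinates then splits into a product
over $j$ and $l$. By Lemma \ref{GADGET} and (\ref{ROOT}), as $q\to\infty$ it
tends to
\[
\prod_{uv\in E(F)}w_2(i_u,i_v)\cdot
\exp\Bigl(\sum_j\gamma_j\sum_{S\in\Cl(F),\,|S|=r_j}\ \prod_{u\in S}b_j(i_u)\Bigr).
\]
If $F$ has at most $k$ nodes, this is the product in the definition of $t(F,w)$.
So $t(F,U_q)\to t(F,w)$ for these graphs. As $k$ was arbitrary,
$t(\cdot,w)\in\KK$. The proof of Theorem \ref{MAIN} is complete.

\subsection{Proof of Corollary \ref{CUTCOR}}

Let $U_n=U_{G_n}/p_n$, and regard kernels as operators on $L^2[0,1]$. The
operator norm of $U_n$ is at most $t(C_4,U_n)^{1/4}$, so the spectra of all $U_n$
and of $W_2$ lie in one bounded interval. Given $\eps>0$, choose a polynomial
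$P$, divisible by $x^2$, with $|P(x)-x|\le\eps$ on this interval. Let $V_n$ and
$V$ be the integral kernels of the operators $P(U_n)$ and $P(W_2)$. The cut norm
is at most the operator norm, so
\[
\|U_n-V_n\|_\square\le\eps,\qquad\|W_2-V\|_\square\le\eps.
\]

For a loopless multigraph $F$, the density $t(F,V_n)$ is a fixed linear
combination of densities $t(F',U_n)$, where $F'$ arises from $F$ by subdividing
every edge at least once. These graphs are simple and triangle-free, so
$t(F,V_n)\to t(F,V)$. In particular $\int V_n^l\to\int V^l$ for all $l$, the
powers now being pointwise.

Let $M>\|V\|_\infty$, and let $V_n'$ be $V_n$ truncated to $[-M,M]$. For even
$l\ge k$,
\[
\limsup_{n\to\infty}\int|V_n-V_n'|^k\le M^{k-l}\|V\|_\infty^l.
\]
Letting $l\to\infty$, we see that $V_n-V_n'\to0$ in every $L^k$. By H\"older's
inequality, $t(F,V_n')\to t(F,V)$ for every simple $F$. For uniformly bounded
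symmetric functions, convergence of all simple graph densities implies
convergence in the cut distance \cite{BCLSV}. Hence $\delta_\square(V_n',V)\to0$,
and $\limsup\delta_\square(U_n,W_2)\le2\eps$.

\subsection{Proof of Corollary \ref{FORCING}}

Suppose that no graph in $\FF$ contains $K_r$, where $r\ge3$. Let
$f(F)=2^{-k_r(F)}$, which is given by a constant clique kernel as in Section
\ref{CONST}. By Theorem \ref{MAIN}, there are graphs $G_n$ on $n$ nodes with
$t_{1/\log n}(F,G_n)\to f(F)$ for all $F$. Since $f(K_2)=1$, their edge density
is $(1+o(1))/\log n$, and normalizing by it gives the same limit. We have
$f\le1$ and $f=1$ on $\FF$, but $f(K_r)=1/2$. So $\FF$ is not sparse forcing.

Now suppose that $\FF$ contains $C_4$ and graphs with arbitrarily large cliques.
Let $f$ be a limit as in the definition, with $f=1$ on $\FF$. Passing to a
subsequence, we may assume that $p_n$ converges. Whether or not its limit is $0$,
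Theorem \ref{MAIN} gives $f=t(\cdot,W)$ with $W_r\le1$ for all $r\ge3$. From
$f(K_2)=f(C_4)=1$ we get $W_2=1$ almost everywhere. For $r\ge3$, choose
$F\in\FF$ containing $K_r$. All factors in $t(F,W)$ are at most $1$ and
$t(F,W)=1$, so $W_r=1$ almost everywhere. Hence $f$ is identically $1$.

\section{Concluding remarks}

\subsection{Faster growth}

Theorem \ref{MAIN} describes the tame members of $\TT_0$, and we do not have a
description of the others. Condition (c) is necessary for all of them, since its
proof did not use tameness. The example in Section \ref{WILD} shows that a
general limit object would need more than weights on cliques: there, each
$4$-cycle of $F$ contributes a factor of its own.

\subsection{Uniqueness}

By Corollary \ref{CUTCOR}, the parameter $t(\cdot,W)$ determines $W_2$ up to cut
distance $0$. The formula for $t(F,W)$ makes sense with an arbitrary finite
complex in place of $\Cl(F)$. We leave open whether its values on clique
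complexes determine its values on all complexes.

\subsection{Polynomially small densities}

Lemma \ref{SAMPLE} uses $p_n=n^{-o(1)}$ to make non-injective maps negligible. If
$p_n=n^{-a}$ with $a>0$, then even a random graph has the expected normalized
densities only for sufficiently sparse $F$. Our proof uses blow-ups of unbounded
degree, so a theorem for such restricted families of test graphs would need a
different argument.

\end{document}
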